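\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\sat}{\textit{sat}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\title{Almost Linear Saturation in Random Graphs\\ for Every Triangle-Free Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturation number $\sat(G,F)$ is the smallest size of a maximal $F$-free subgraph of a graph $G$. Diskin, Hoshen and Zhukovskii proved that for constant $p\in(0,1)$ and every $F$, \textbf{whp} $\sat(G(n,p),F)=O(n\ln n)$. This is tight when every edge of $F$ lies in a triangle, and they conjectured that the saturation number is $O(n)$ for all other graphs.

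We prove that for every triangle-free graph $F$ and every constant $p\in(0,1)$, \textbf{whp}
\[
\sat(G(n,p),F)\le n\cdot 2^{O(\log^* n)},
\]
where $\log^*$ is the iterated logarithm. Thus the conjecture holds for all triangle-free graphs, up to a factor which grows more slowly than any fixed iterate of the logarithm.

The main ingredient is a deterministic theorem on graphs that admit no homomorphism from $F$. Its proof combines a new property of the densest subgraphs of triangle-free graphs with the girth Ramsey theorem of Reiher and R\"odl.
\end{abstract}

\section{Introduction}
\subsection{Background and main results}
Let $G$ and $F$ be graphs, where $F$ has no isolated vertices. A spanning subgraph $H\subseteq G$ is \textit{$F$-saturated} in $G$ if $H$ contains no copy of $F$, while $H+e$ contains one for each $e\in E(G)\setminus E(H)$. The \textit{saturation number} $\sat(G,F)$ is the least number of edges of such a subgraph. The notion goes back to Zykov \cite{Z49} and to Erd\H{o}s, Hajnal and Moon \cite{EHM64}. The basic general result for complete hosts, due to K\'aszonyi and Tuza \cite{KT86}, is that $\sat(K_n,F)=O(n)$ for every $F$. The area is surveyed in \cite{CFFS}.

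Kor\'andi and Sudakov \cite{KS17} discovered that this linear bound fails in the binomial random graph $G(n,p)$, and that triangles are a reason for the failure.
\begin{thm}[Theorem 2.2 in \cite{KS17}]\label{th: KS}
Fix $p\in(0,1)$ and a graph $F$ each of whose edges lies in a triangle. Then \textbf{whp}\footnote{An event holds \textbf{whp} (with high probability) if its probability tends to $1$ as $n\to\infty$.}
\[
\sat(G(n,p),F)\ge(1+o(1))\,n\log_{\frac1{1-p}}n.
\]
\end{thm}
They also showed that this is asymptotically tight for cliques. Later work dealt with stars \cite{MT18,DZ23}, cycles \cite{DSZ23}, bipartite graphs \cite{MMTZ} and complete hypergraphs \cite{DHKSZ}. Diskin, Hoshen and Zhukovskii \cite{DHZ25} took up the problem for arbitrary $F$. They proved that \textbf{whp} $\sat(G(n,p),F)=O(n\ln n)$ always holds, and conjectured that triangles are the only source of superlinear growth.
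\begin{conjecture}[\cite{DHZ25}]\label{conjecture}
Fix $p\in(0,1)$ and a graph $F$ having an edge that lies in no triangle. Then \textbf{whp} $\sat(G(n,p),F)=O(n)$.
\end{conjecture}
They verified the conjecture when a colour class of maximum size, among all optimal colourings of $F$, contains the whole neighbourhood of some vertex \cite[Theorem 2]{DHZ25}. This covers bipartite graphs and cycles, but it is a strong requirement, which the Petersen graph already fails. Even for graphs with no triangles at all, the best general bound we are aware of is $O(n\ln n)$, the same as for cliques.

Our main result shows that the conjectured jump takes place for every triangle-free graph. Recall that $\log^*n$ is the number of times the logarithm has to be applied to $n$ to obtain a number which is at most $1$.
\begin{theorem}\label{th: main}
Let $0<p<1$ be a constant and let $F$ be a triangle-free graph. Then there is a constant $C=C(F,p)$ such that \textbf{whp}
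\[
\sat(G(n,p),F)\le n\cdot C^{\log^*n}.
\]
\end{theorem}
In particular, \textbf{whp} $\sat(G(n,p),F)=o(n\ln\ln\cdots\ln n)$ for any fixed number of logarithms. We stress that Theorem \ref{th: main} does not reach the bound $O(n)$ of Conjecture \ref{conjecture}. It is, however, optimal up to the factor $C^{\log^*n}$ whenever no component of $F$ is a single edge. Indeed, the isolated vertices of an $F$-saturated subgraph then form an independent set in $G(n,p)$, so \textbf{whp} there are only $O(\ln n)$ of them.

Together, Theorems \ref{th: KS} and \ref{th: main} give a dichotomy for graphs whose edges all look alike.
\begin{corollary}
Let $0<p<1$ be a constant and let $F$ be edge-transitive. If $F$ contains a triangle, then \textbf{whp} $\sat(G(n,p),F)=\Omega(n\ln n)$. Otherwise, \textbf{whp} $\sat(G(n,p),F)\le n\cdot2^{O(\log^*n)}$.
\end{corollary}

Our second result is the deterministic statement behind Theorem \ref{th: main}. Given $F$, we call a graph $U$ \textit{safe} if there is no homomorphism from $F$ to $U$. Equivalently, every blow-up of $U$ is $F$-free. Two distinct vertices $a,b$ of a safe graph $U$ are \textit{blocked} from each other if $U+ab$ is not safe. In particular, blocked vertices are non-adjacent. We write $N_U[v]=N_U(v)\cup\{v\}$.
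\begin{theorem}\label{th: template}
Let $F$ be a non-bipartite triangle-free graph. There is a constant $C=C(F)$ such that for every $s\ge2$ there exist a safe graph $T$ with at most $C^s$ vertices and $y_1,\ldots,y_s\in V(T)$ with the following property. For all $i<j$, every vertex of $N_T[y_j]$ is blocked from $y_i$.
\end{theorem}
If every edge of $F$ lies in a triangle, then any two blocked vertices have a common neighbour, and so the conclusion of Theorem \ref{th: template} fails already for $s=2$.

\subsection{Main methods and organisation}
The constructions of \cite{KS17,DHZ25} use a set of $\Theta(\ln n)$ \textit{hubs} which dominates $G(n,p)$. Most vertices find the neighbours they need among the first few hubs, and the remaining hubs are there for the sake of a few exceptional vertices. However, a saturated graph is maximal. Unless something prevents it, typical vertices end up joined to a constant proportion of all the hubs, which costs $\Theta(n\ln n)$ edges.

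We divide the vertices into $s$ \textit{stages}. Stage $j$ is served by about $d_j$ hubs, and only about $n/d_{j+1}$ vertices are left for the later stages, where $d_{j+1}$ is exponential in $d_j$. Hence $s=O(\log^*n)$ stages suffice. We arrange the vertices as a blow-up of the graph $T$ from Theorem \ref{th: template}, with stage $j$ in the role of $y_j$ and its hubs in the role of $N_T(y_j)$. The blocked pairs then keep each stage from being joined to the many hubs of the later stages. The edges between non-hubs are controlled by a greedy procedure which extends the one used for bipartite graphs in \cite[Lemma 3.1]{DHZ25}.

The main difficulty lies in Theorem \ref{th: template}. The obvious way to block a pair is to glue a copy of $F$ minus an edge onto it, but this may destroy safety. We therefore do not prescribe how pairs are blocked. We start from a graph which is safe because it is locally sparser than every triangle-free homomorphic image of $F$, and add vertices and edges to it greedily. Ramsey's property forces this process to get stuck in a useful way. The idea of placing copies of a graph on the edges of a sparse Ramsey hypergraph comes from the work of Ne\v{s}et\v{r}il and R\"odl (see \cite[Sections 1--2]{RR}), and the local control that we need is supplied by the girth Ramsey theorem of Reiher and R\"odl \cite{RR}.

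Section \ref{s: lemmas} collects our tools, among them a lemma on the densest subgraphs of triangle-free graphs (Lemma \ref{l: hitting}). We prove Theorem \ref{th: template} in Section \ref{s: template} and Theorem \ref{th: main} in Section \ref{s: random}. Section \ref{s: discussion} contains remarks and open problems.

\section{Preliminary lemmas}\label{s: lemmas}
Throughout, $f\coloneqq|V(F)|$. We write $e_U(S)$ for the number of edges of $U$ inside $S$. Two vertices are \textit{twins} if they have the same open neighbourhood. Adding a twin of a vertex preserves safety, and a blocked pair stays blocked in every safe supergraph. If $a,b$ are blocked in $U$, then they are blocked in a subgraph of $U$ with at most $f$ vertices, which we call a \textit{witness} for this pair.

We use the Chernoff bounds $\mathbb P(\xi\le\mathbb E\xi/2)\le e^{-\mathbb E\xi/8}$ and $\mathbb P(\xi\ge2\mu)\le e^{-\mu/3}$ for $\mu\ge\mathbb E\xi$. They hold for binomial and hypergeometric $\xi$ (see \cite[Chapter 2]{JLR00}).

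\begin{lemma}\label{l: random}
Let $p\in(0,1)$ be a constant and let $k\coloneqq\lfloor(\ln\ln n)^2\rfloor$. Then \textbf{whp} $G\sim G(n,p)$ has the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} Every set of $d\le k$ vertices has between $p^dn/3$ and $2p^dn$ common neighbours.
\item\label{G2} For every set $S$ of $d\le k$ vertices, at most $2ne^{-pd/8}$ vertices outside $S$ have fewer than $pd/2$ neighbours in $S$.
\item\label{G3} If $|X|,|Y|\ge n^{1/4}$, then some vertex of $X$ has at least $p|Y|/3$ neighbours in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $p^dn$ and $ne^{-pd/8}$ are $n^{1-o(1)}$. By the Chernoff bounds, a given set violates \ref{G1} or \ref{G2} with probability at most $\exp(-n^{1-o(1)})$, and there are at most $2n^k$ sets.

For \ref{G3}, consider disjoint sets $X',Y'$ of size at least $n^{1/5}$. There are fewer than $p|X'||Y'|/2$ edges between them with probability at most $e^{-p|X'||Y'|/8}$. There are at most $n^{|X'|+|Y'|}$ pairs of given sizes, so \textbf{whp} this happens for no pair. Now take $X'\subseteq X$ of size $\lceil n^{1/5}\rceil$ and $Y'=Y\setminus X'$.
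\end{proof}

A \textit{cycle} of length $g\ge2$ in a hypergraph is a cyclic sequence $h_1v_1\ldots h_gv_g$ of distinct edges and distinct vertices with $v_i\in h_i\cap h_{i+1}$. The \textit{girth} is the least length of a cycle, and a hypergraph is \textit{linear} if its girth exceeds $2$.

\begin{lemma}[Erd\H{o}s and Hajnal \cite{EH66}]\label{l: EH}
For all $r,g\ge2$ and $\varepsilon>0$, there is an $r$-uniform hypergraph $L$ of girth greater than $g$ in which every set of at least $\varepsilon|V(L)|$ vertices contains an edge.
\end{lemma}

A hypergraph is \textit{ordered} if its vertex set is linearly ordered, and copies of ordered hypergraphs are required to respect the order. A collection of copies of a linear hypergraph $\cJ$ is a \textit{forest of copies} if it can be enumerated so that each copy meets the union of the earlier ones either in at most one vertex, or in a set which is an edge of both this copy and an earlier one. We use the girth Ramsey theorem of Reiher and R\"odl \cite{RR} in its ordered form, as stated in \cite[Theorem 3.1]{RRS}.

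\begin{thm}[Girth Ramsey theorem]\label{th: RR}
For every ordered linear $q$-uniform hypergraph $\cJ$ and all $r,\ell\in\mathbb N$, there are an ordered linear $q$-uniform hypergraph $\cR$ and a system $\cS$ of copies of $\cJ$ in $\cR$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In every $r$-colouring of $E(\cR)$, some member of $\cS$ is monochromatic.
\item For every $\mathcal N\subseteq\cS$ with $2\le|\mathcal N|\le\ell$, there is $\mathcal X\subseteq\cS$ with $|\mathcal X|\le|\mathcal N|-2$ such that $\mathcal N\cup\mathcal X$ is a forest of copies.
\end{enumerate}
\end{thm}
We always delete the edges of $\cR$ which belong to no member of $\cS$. Thus any $\ell$ edges of $\cR$ lie in the union of a forest of copies.

\begin{lemma}\label{l: forest}
Let $\cJ,\cR,\cS$ be as above, with $\ell\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An edge of $\cR$ with two vertices in a member of $\cS$ is an edge of that member.
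\item If the girth of $\cJ$ is greater than $\ell$, then so is the girth of $\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two members of $\cS$ form a forest of copies. So if they share two vertices, then they share an edge containing these vertices, and (i) follows from linearity.

For (ii), it suffices to show that adding a copy to a forest of copies creates no cycle of length at most $\ell$. Let $z$ be the intersection of the new copy with the earlier ones. A new short cycle has to use both new and old edges. A maximal run of new edges in it joins two distinct vertices of $z$. Hence $z$ is an edge, and it closes this run to a cycle of length at most $\ell$ inside the new copy, a contradiction.
\end{proof}

The \textit{$2$-density} of a graph $K$ is $m_2(K)\coloneqq\max_{|S|\ge3}\frac{e_K(S)-1}{|S|-2}$. Given $\theta>1$, set
\[
\delta_K(S)\coloneqq\theta|S|-e_K(S).
\]
Then $m_2(K)\le\theta$ if and only if $\delta_K(S)\ge2\theta-1$ whenever $|S|\ge2$. The next lemma says that the $2$-density of a triangle-free graph can be lowered by deleting an independent set.

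\begin{lemma}\label{l: hitting}
Let $K$ be a triangle-free graph with $m_2(K)=\theta>1$. Then $K$ has an independent set $I$, consisting of vertices of degree at least $2$, such that $\delta_K(S)>2\theta-1$ for every $S\subseteq V(K)\setminus I$ with $|S|\ge3$.
\end{lemma}
\begin{proof}
Write $\delta=\delta_K$. Call $S$ \textit{tight} if $|S|\ge2$ and $\delta(S)=2\theta-1$. Every tight set spans an edge. The number of edges between $S\setminus S'$ and $S'\setminus S$ equals $\delta(S)+\delta(S')-\delta(S\cup S')-\delta(S\cap S')$. Therefore:
\begin{itemize}
\item[$(\ast)$] If $S,S'$ are tight and $|S\cap S'|\ge2$, then $S\cup S'$ and $S\cap S'$ are tight, and there are no edges between $S\setminus S'$ and $S'\setminus S$.
\end{itemize}
A \textit{brick} is an inclusion-minimal tight set with at least three vertices. For a brick $B$, Mantel's theorem gives $\theta(|B|-2)+1\le\lfloor|B|^2/4\rfloor$, whence
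\begin{equation}\label{eq: brick}
|B|\ge\max\{4,\,4\theta-2\}.
\end{equation}
Deleting a vertex from a brick leaves a set which is not tight, so all vertices of bricks have degree greater than $\theta>1$. It therefore suffices to find an independent set, contained in the union of the bricks, which meets every brick.

\begin{claim}\label{c: private}
Every non-empty family $\cB$ of bricks has a member $B$ with a vertex $w\in B$ that has no neighbour in $\left(\bigcup\cB\right)\setminus B$.
\end{claim}
\begin{proof}
Join two bricks of $\cB$ if they share at least two vertices, and call the connected components of this relation \textit{classes}. Enumerate a class as $B_1,\ldots,B_r$ so that each brick after the first is joined to an earlier one, and let $Q_i=B_1\cup\cdots\cup B_i$. By $(\ast)$, each $Q_i$ is tight, and each edge inside $Q_i$ lies in one of $B_1,\ldots,B_i$.

We show by induction that $B_1,\ldots,B_i$ are the only bricks contained in $Q_i$, and that $|B_i\cap Q_{i-1}|=2$ for $i\ge2$. The case $i=1$ holds by minimality. For $i\ge2$, the induction hypothesis and $(\ast)$ show that $B_i\cap Q_{i-1}$ is a proper tight subset of $B_i$, so it has two vertices. Suppose that $B\subseteq Q_i$ is a brick other than $B_1,\ldots,B_i$. Then $B\cap Q_{i-1}$ and $B\cap B_i$ are proper subsets of $B$, so by $(\ast)$ each has at most two vertices. By \eqref{eq: brick} they are disjoint pairs, and by $(\ast)$ no edge joins them. Thus $|B|=4$ and $e_K(B)\le2<2\theta+1$, a contradiction.

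Call a vertex of $Q_r$ \textit{simple} if it lies in exactly one brick of the class. There are at least $4\theta-2$ simple vertices. For $r=1$ this is \eqref{eq: brick}. For $r\ge2$, the brick $B_r$ has $|B_r|-2\ge|B_r|/2\ge2\theta-1$ simple vertices, and an enumeration starting with $B_r$ ends with a second such brick.

Let $\mathcal Q$ consist of the unions of the classes, and let $V=\bigcup\cB$. The unions of two different classes share at most one vertex. Otherwise they would share an edge by $(\ast)$, and this edge would lie in a brick of each class. For $Q\in\mathcal Q$, let $a_Q$ count the vertices of $Q$ lying in another member of $\mathcal Q$, and let $b_Q$ count the remaining vertices of $Q$ that have a neighbour in $V\setminus Q$. Then
\[
|V|\le\sum_{Q}\left(|Q|-\frac{a_Q}2\right)\qquad\text{and}\qquad e_K(V)\ge\sum_Q\left(e_K(Q)+\frac{b_Q}2\right).
\]
Since $\theta>1$, we obtain $0<\delta(V)\le\sum_Q\left(2\theta-1-\frac{a_Q+b_Q}2\right)$. Hence $a_Q+b_Q<4\theta-2$ for some $Q$, and this $Q$ has a simple vertex $w$ counted by neither $a_Q$ nor $b_Q$. All neighbours of $w$ in $V$ lie in $Q$, and so they lie in the unique brick of the class which contains $w$.
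\end{proof}

We now show, by induction on $|\cB|$, that every family $\cB$ of bricks is met by an independent subset of $\bigcup\cB$. Take $B$ and $w$ from Claim \ref{c: private}, and take such a set $I'$ for $\cB\setminus\{B\}$. If $I'$ meets $B$, we are done. Otherwise $w$ has no neighbour in $I'$, and we take $I'\cup\{w\}$.
\end{proof}

\section{Safe graphs with many blocked pairs}\label{s: template}
In this section we prove Theorem \ref{th: template}. We derive it from the following key lemma, whose proof is postponed to Section \ref{s: key}.

\begin{lemma}\label{l: key}
Let $F$ be a connected non-bipartite triangle-free graph and let $\varepsilon>0$. Then there are a safe graph $U$ and a non-empty set $A\subseteq V(U)$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{key a} every two vertices of $A$ are blocked, and
\item\label{key b} adding a new vertex with at least $\varepsilon|A|$ neighbours in $A$ always destroys safety.
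\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{th: template}}
We may assume that $F$ is connected. Indeed, let $F_0$ be a non-bipartite component which is maximal in the homomorphism order. Every component of $F$ either maps to $F_0$ or admits no homomorphism from $F_0$. Given a graph $T$ that works for $F_0$, add disjoint copies of the components of the second kind. The resulting graph admits no homomorphism from $F_0$, and whenever $F_0$ maps to a supergraph of it, so does $F$.

Set $M\coloneqq s^2\left(1+2fs(f+1)^s\right)$. Let $D_{s+1}$ be the graph with no vertices. For $i=s,\ldots,1$, let $(U_i,A_i)$ be given by Lemma \ref{l: key} with
\[
\varepsilon_i\coloneqq\frac1{2s\left(M+|V(D_{i+1})|\right)}.
\]
The disjoint union of $U_i$ and $D_{i+1}$ is safe, as $F$ is connected. Let $D_i$ be obtained from it by adding an inclusion-maximal set of edges between $A_i$ and $V(D_{i+1})$ which keeps it safe. From now on, adjacency refers to $D_1$. By Lemma \ref{l: key}\ref{key b},
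\begin{equation}\label{eq: few}
\text{every vertex outside $U_i$ has fewer than $\varepsilon_i|A_i|$ neighbours in $A_i$.}
\end{equation}

Write $\lambda(v)=i$ for $v\in V(U_i)$. Call a pair $\{a,b\}$ \textit{good} if it is blocked in $D_{\min\{\lambda(a),\lambda(b)\}}$, and in that case fix a witness $W(a,b)$ in this graph.

\begin{claim}\label{c: good}
Let $i<j$ and $a\in A_i$. If a vertex $z\notin N[a]$ has a neighbour in $A_j$, then $\{a,z\}$ is good.
\end{claim}
\begin{proof}
If $\lambda(z)>i$, this follows from the maximality of $D_i$. If $\lambda(z)\le i$, then $z\in A_{\lambda(z)}$, since $z$ has a neighbour in $A_j$. We then use Lemma \ref{l: key}\ref{key a} if $\lambda(z)=i$, and the maximality of $D_{\lambda(z)}$ if $\lambda(z)<i$.
\end{proof}

Choose $a_i\in A_i$ uniformly and independently at random. The vertex $y_i$ will be a twin of $a_i$. We record the pairs that have to be blocked in a rooted forest, whose nodes are called \textit{demands}. Each demand is labelled by a pair $(i,z)$, where $i$ is called its \textit{index}, and it is \textit{met} if $\{a_i,z\}$ is good. The roots are the demands $(i,a_j)$ with $i<j$. A demand $(i,z)$ which is met has the following children, where $W=W(a_i,z)$:
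\begin{itemize}
\item the demands $(i',w)$ with $i'<i$ and $w\in N_W(a_i)$;
\item if it is a root and $z=a_j$, also the demands $(i',w)$ with $i'<j$ and $w\in N_W(a_j)$.
\end{itemize}
A demand which is not met has no children. By induction, a non-root demand of index $i$ has at most $(f+1)^{i-1}$ descendants, including itself. Hence there are at most $M$ demands.

\begin{claim}
With probability at least $1/2$, all demands are met.
\end{claim}
\begin{proof}
Let $Z_i$ be the set of vertices $z$ such that some demand $(i,z)$ descends from a root $(i_0,a_{j_0})$ with $i_0<i$. For such a demand we have $j_0>i$, and all of its ancestors other than the root have index greater than $i$. Therefore $Z_i$ is determined by $(a_l)_{l\ne i}$. By \eqref{eq: few}, the probability that $a_i$ has a neighbour in
\[
V(D_{i+1})\cup\left(Z_i\setminus V(U_i)\right)
\]
is at most $\varepsilon_i(|V(D_{i+1})|+M)=\frac1{2s}$. So with probability at least $1/2$ this happens for no $i$, which we now assume.

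The roots are then met, by the maximality of the graphs $D_i$. Let $(i,z)$ be any other demand. The vertex $z$ is adjacent to some $a_j$ with $j>i$, and so $z\ne a_i$. By Claim \ref{c: good}, it remains to check that $z$ is not adjacent to $a_i$. If $\lambda(z)>i$, this is our assumption. If $\lambda(z)=i$, then $z$ lies in the independent set $A_i$. Finally, let $\lambda(z)<i$. If the root of $(i,z)$ had index at least $i$, then so would all its ancestors, and by induction all their witnesses would lie in $D_i$. This contradicts $\lambda(z)<i$. Hence $z\in Z_i\setminus V(U_i)$, and our assumption applies again.
\end{proof}

Fix an outcome in which all demands are met. Add to $D_1$ a new twin $y_i$ of each $a_i$, which keeps it safe. For each demand $(i,z)$, take $W(a_i,z)$ and replace $a_i$ by $y_i$. If the demand is a root $(i,a_j)$, also replace $a_j$ by $y_j$. Let $T$ be the union of the resulting graphs. Then $T$ is safe and has at most $fM=2^{O(s)}$ vertices.

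Let $i<j$. The root $(i,a_j)$ shows that $y_j$ is blocked from $y_i$ in $T$. Every $w\in N_T(y_j)$ gives rise to a non-root demand $(i,w)$, which shows that $w$ is blocked from $y_i$ in $T$. This completes the proof of Theorem \ref{th: template}.\qed

\subsection{Proof of Lemma \ref{l: key}}\label{s: key}
Among the triangle-free graphs with at most $f$ vertices which are not safe, let $K$ be one with the least $2$-density. Such graphs exist, since $F$ is one of them. Put $\theta\coloneqq m_2(K)$. As $F$ is not bipartite, $K$ contains a cycle, so $\theta>1$.

Call a graph $U$ \textit{thin} if it is triangle-free and
\begin{equation}\label{eq: thin}
\delta_U(S)>2\theta-1\qquad\text{whenever }3\le|S|\le f.
\end{equation}
By the choice of $K$, every thin graph is safe. It is enough to verify \eqref{eq: thin} for sets inducing $2$-connected subgraphs. Indeed, any other $S$ is the union of two smaller sets $S_1,S_2$ which share exactly one vertex and together span all the edges inside $S$. By induction, $\delta_U(S)=\delta_U(S_1)+\delta_U(S_2)-\theta\ge3\theta-2>2\theta-1$.

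We need two constructions. Let $U$ be a graph on $[q]$ and let $\cR$ be an ordered linear $q$-uniform hypergraph. We write $\cR[U]$ for the graph on $V(\cR)$ obtained by placing an order-preserving copy of $U$ on every edge of $\cR$. By linearity, these copies are induced. Next, let $P\subseteq[q]$ and let $L$ be a linear $|P|$-uniform hypergraph. We obtain an ordered $q$-uniform hypergraph $L^P$ as follows. Order $V(L)$ arbitrarily, enlarge every edge by $q-|P|$ new vertices of its own, and insert the new vertices into the order so that in every edge the old vertices occupy the positions in $P$. Note that $L^P$ has the same girth as $L$.

We first secure property \ref{key b}, in a form that can be used inside any safe graph.

\begin{claim}\label{c: first}
There is a thin graph $\Gamma$ with the following property. For every safe graph $U'\supseteq\Gamma$, there are a safe graph $U\supseteq U'$ and a non-empty independent set $A$ of $\Gamma$ such that $(U,A)$ satisfies \ref{key b}.
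\end{claim}
\begin{proof}
Let $I$ be given by Lemma \ref{l: hitting}. Then $\Gamma_0\coloneqq K-I$ is thin. Identify its vertex set with $[q]$. For $x\in I$, let $P_x\coloneqq N_K(x)\subseteq[q]$. This is an independent set, since $K$ is triangle-free. Let $L_x$ be given by Lemma \ref{l: EH} with $r=|P_x|$ and $g=f$, and let $\cJ$ be the disjoint union of the hypergraphs $L_x^{P_x}$ over $x\in I$. Apply Theorem \ref{th: RR} with $|I|$ colours and $\ell=f$ to obtain $\cR$ and $\cS$, and set $\Gamma\coloneqq\cR[\Gamma_0]$.

By Lemma \ref{l: forest}(ii), $\cR$ has girth greater than $f$. Hence every $2$-connected subgraph of $\Gamma$ with at most $f$ vertices lies inside one edge of $\cR$, and so $\Gamma$ is thin.

Let $U'\supseteq\Gamma$ be safe. We go over the edges $h$ of $\cR$ one at a time. At $h$, we go over the vertices $x\in I$ and try to add a new vertex joined to the vertices of $h$ in the positions $P_x$. Not all of these additions can preserve safety, since together they would create a copy of $K$. We stop just before the first addition that would destroy safety, keep the vertices added so far, and colour $h$ by the corresponding $x$. Let $U$ be the final graph.

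Some member of $\cS$ is monochromatic, say in colour $x$. Let $A$ be the copy of $V(L_x)$ in this member. By Lemma \ref{l: forest}(i), an edge of $\cR$ containing two vertices of $A$ belongs to the copy of $L_x^{P_x}$, and these two vertices occupy positions in $P_x$. Hence $A$ is independent in $\Gamma$. Every set of at least $\varepsilon|A|$ vertices of $A$ contains an edge of $L_x$, that is, it covers the positions $P_x$ in an edge of colour $x$. By the definition of the colouring, adding to $U$ a new vertex joined to such a set destroys safety.
\end{proof}

We now turn to property \ref{key a}, and reuse the letters $q,\cJ,\cR,\cS$. Identify $V(\Gamma)$ with $[q]$, and let $\Pi$ be the set of non-adjacent pairs of $\Gamma$. Viewing $K$ as a $2$-uniform hypergraph, let $\cJ$ be the disjoint union of the hypergraphs $K^\pi$ over $\pi\in\Pi$. Apply Theorem \ref{th: RR} with $|\Pi|$ colours and $\ell=f^2$ to obtain $\cR$ and $\cS$.

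\begin{claim}\label{c: second}
The graph $\cR[\Gamma]$ is thin.
\end{claim}
\begin{proof}
Consider first $K^\pi[\Gamma]$. For $e\in E(K)$, let $h_e\supseteq e$ be the corresponding edge of $K^\pi$. The copy of $\Gamma$ on $h_e$ is attached to the rest of the graph only at $e$, and $V(K)$ is an independent set in $K^\pi[\Gamma]$. In particular, there are no triangles. Let $|S|\le f$ and $S_0=S\cap V(K)$. Writing $\delta$ for the function associated with $K^\pi[\Gamma]$, we have
\begin{equation}\label{eq: sum}
\delta(S)=\theta|S_0|+\sum_{e\in E(K)}\big(\delta(S\cap h_e)-\theta|S\cap e|\big).
\end{equation}
Since $\Gamma$ is thin, the term of $e$ is non-negative if $e\not\subseteq S$. If $e\subseteq S$, then $S\cap h_e$ contains a non-adjacent pair, so $\delta(S\cap h_e)>2\theta-1$ and the term of $e$ exceeds $-1$. Thus, if $S_0$ spans an edge of $K$, then $\delta(S)>\delta_K(S_0)\ge2\theta-1$. If it does not, and $S$ induces a $2$-connected graph, then $S$ lies inside a single $h_e$. Hence $K^\pi[\Gamma]$ is thin, and so is $\cJ[\Gamma]$. Moreover, if $S\cap h_e=e$, then the term of $e$ in \eqref{eq: sum} equals $0$. Therefore
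\begin{equation}\label{eq: rooted}
\delta(S)\ge\delta_K(S_0)+1\ge2\theta\qquad\text{if $S\cap h_e=e$ for some $e\in E(K)$.}
\end{equation}

The edges spanned by $f$ vertices of $\cR[\Gamma]$ lie in at most $f^2$ edges of $\cR$. So it suffices to show that $\cR'[\Gamma]$ is thin whenever $\cR'$ is the union of a forest of copies from $\cS$. We add the copies one at a time, and let $O$ be the vertex set of the earlier copies. If the new copy meets $O$ in at most one vertex, then every $2$-connected subgraph lies in $O$ or in the new copy, and we are done.

Otherwise, the new copy meets $O$ in an edge $h_e$ of one of its parts $K^\pi$. Put $R=(V(K^\pi)\setminus h_e)\cup e$. Then $O\cap R=e$ is a non-adjacent pair, and no edge joins $O\setminus e$ to $R\setminus e$. In particular, no triangle is created. Let $S$, with $|S|\le f$, induce a $2$-connected graph which lies neither in $O$ nor in the new copy. Then $e\subseteq S\subseteq O\cup R$ and $|S\cap O|\ge3$. By \eqref{eq: rooted} and induction,
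\[
\delta(S)=\delta(S\cap O)+\delta(S\cap R)-2\theta\ge\delta(S\cap O)>2\theta-1.\qedhere
\]
\end{proof}

Suppose that Lemma \ref{l: key} is false. Starting from the safe graph $\cR[\Gamma]$, we go over the edges $h$ of $\cR$ one at a time, always keeping the current graph safe. At $h$, we apply Claim \ref{c: first} to the copy of $\Gamma$ on $h$. This gives a safe extension $U$ of the current graph and a set $A\subseteq h$ satisfying \ref{key b}. By our supposition \ref{key a} fails, so there are distinct $a,b\in A$ for which $U+ab$ is safe. We pass to $U+ab$ and colour $h$ by the pair of positions of $a$ and $b$ in $h$. This pair belongs to $\Pi$, since $A$ is independent in $\Gamma$.

At the end, some member of $\cS$ is monochromatic, say in colour $\pi$. The pairs $ab$ chosen in the edges of its part $K^\pi$ form a copy of $K$. So the final graph is not safe, a contradiction. This proves Lemma \ref{l: key}.\qed

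\section{The almost linear bound}\label{s: random}
In this section we prove Theorem \ref{th: main}. Bipartite graphs are covered by \cite[Theorem 2]{DHZ25}, so we assume that $F$ is not bipartite. Let $n$ be large and let $G$ be a graph on $[n]$ satisfying \ref{G1}--\ref{G3}. Implicit constants depend only on $F$ and $p$.

We build an $F$-free graph $M$ on $[n]$, called the \textit{model}, which need not be a subgraph of $G$. It starts as a blow-up of the graph from Theorem \ref{th: template} and is then refined greedily. We then show that \textit{every} $F$-free subgraph of $G$ containing $M\cap G$ is sparse.

\subsection{The construction}
Let $\varphi(x)\coloneqq\lceil\frac8p\ln x\rceil+\lceil\frac{4f}p\rceil$, and let $D$ be a constant such that $\varphi(x)\le x/2$ and $\varphi(\varphi(x))\le\ln x$ for all $x>D$. Starting from $\lceil\ln^2n\rceil$, apply $\varphi$ until the value is at most $D$. List the values as $d_1<\cdots<d_s=\lceil\ln^2n\rceil$. Then $s=O(\log^*n)$, and
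\begin{equation}\label{eq: sizes}
\frac{4f}p\le d_1\le D,\qquad d_{s-1}=O(\ln\ln n),\qquad e^{-pd_j/8}\le\frac1{d_{j+1}}\quad\text{for }j<s.
\end{equation}

Take $T$ and $y_1,\ldots,y_s$ from Theorem \ref{th: template}. Note that the sets $N_T[y_j]$ are pairwise disjoint. For each $j$, keep adding a new vertex joined to all of $N_T[y_j]$ for as long as the graph stays safe. These vertices form a clique, so there are fewer than $f$ of them. Each is adjacent to all earlier neighbours of $y_j$, so it is blocked from $y_i$ for $i<j$. Finally, add a twin of every $y_j$. The resulting safe graph, still denoted by $T$, has $t=2^{O(s)}$ vertices and satisfies the following.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} For $i<j$, every vertex of $N_T[y_j]$ is blocked from $y_i$.
\item\label{T2} For every $j$, adding a new vertex joined to all of $N_T[y_j]$ destroys safety.
\item\label{T3} Every $y_j$ has a twin in $Z\coloneqq V(T)\setminus\{y_1,\ldots,y_s\}$.
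\end{enumerate}

\paragraph{Hubs.} We choose disjoint sets $W_z\subseteq[n]$ for $z\in Z$. We let $|W_z|=d_j$ if $z\in N_T(y_j)$, and $|W_z|=d_1$ if $z$ is adjacent to no $y_j$. Call $W_z$ \textit{late} if $z\in N_T(y_s)$, and \textit{early} otherwise. The early sets have total size at most $td_{s-1}\le k/2$. By \ref{G1}, we may choose them so that their union $Q$ is a clique in $G$.

We choose the late sets at random inside the common neighbourhood of $Q$ in $G$. By \ref{G1}, the common neighbours of any $f$ vertices make up at least a $p^f/6$ fraction of this neighbourhood. Since $d_s\ge\ln^2n$, the Chernoff bound and a union bound show that we can ensure the following.
\begin{enumerate}[label=(L)]
\item\label{L} Every set of at most $f$ vertices has at least $f$ common $G$-neighbours in each late set.
\end{enumerate}

\paragraph{Cells.} We partition the remaining vertices into \textit{cells} $Y_1,\ldots,Y_s$, where $Y_j$ and its vertices have \textit{stage} $j$. Into each cell we first put $f$ common $G$-neighbours of $Q$, called its \textit{representatives}. All other vertices are \textit{ordinary}. An ordinary vertex goes to $Y_j$ for the least $j<s$ such that it has at least $pd_j/2$ neighbours in $G$ in each $W_z$ with $z\in N_T(y_j)$. If there is no such $j$, it goes to $Y_s$. By \ref{G2} and \eqref{eq: sizes}, the number $n_j$ of ordinary vertices of stage $j$ satisfies
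\begin{equation}\label{eq: stages}
n_j\le\frac{2tn}{d_j}\qquad\text{for }j\ge2.
\end{equation}
Initially, $M$ is the blow-up of $T$ with parts $W_z$ and $Y_j$. It is $F$-free, because $T$ is safe.

\paragraph{Anchors.} We now create new cells and turn some ordinary vertices into \textit{anchors}, which belong to no cell. At all times, every cell $X$ has $f$ representatives and is a set of twins in $M$. If $X$ has stage $j$, then their neighbourhood is
\[
N_M(X)=A(X)\cup\bigcup_{z\in N_T(y_j)}W_z,
\]
where $A(X)$ is a set of anchors fixed when $X$ is created. A cell is \textit{large} if it has at least $n^{1/4}$ ordinary vertices. For cells $X$ and $Y$, possibly equal, let $M(X,Y)$ be obtained from $M$ by adding a new vertex joined to $N_M(X)\cup Y$.

As long as there are a cell $X$ and a large cell $Y$ such that $M(X,Y)$ is $F$-free, we do the following.
\begin{enumerate}
\item Choose an ordinary vertex $a$ which is adjacent in $G$ to all of $Q\cup A(X)$ and to at least a $p/3$ fraction of the ordinary vertices of $Y$. Remove $a$ from its cell and declare it an anchor, of the same stage as $X$.
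\item Move the ordinary $G$-neighbours of $a$ in $Y$ to a new cell $Y'$, of the same stage as $Y$. We call $Y'$ a \textit{child} of $Y$, and set $A(Y')\coloneqq A(Y)\cup\{a\}$.
\item Choose $f$ ordinary vertices adjacent in $G$ to all of $Q\cup A(Y')$, move them to $Y'$, and declare them its representatives.
\item Reset the neighbourhood of $a$ in $M$ to $N_M(X)\cup Y'$, and that of each vertex of $Y'$ to $N_M(Y)\cup\{a\}$.
\end{enumerate}
The new model is isomorphic to a subgraph of the graph obtained from $M(X,Y)$ by adding twins to $Y$. As $Y$ already consists of at least $f$ twins, the new model is $F$-free.

For a cell $X$, let $\nu(X)$ be the number of ordinary vertices it has when it is created. The number of its ordinary vertices never increases afterwards.

\begin{claim}\label{c: process}
All the choices above can be made, and the process ends after $n^{o(1)}$ steps. At the end,
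\[
\sum_X\sqrt{\nu(X)}\le2^{O(s)}\sqrt n.
\]
\end{claim}
\begin{proof}
Suppose that $X$ has stage $i$ and that $A(X)$ contains $f$ anchors of stage $j$. Then $M$ contains a blow-up, with parts of size $f$, of $T+y_iy_j$ if $i\ne j$, and of the graph from \ref{T2} if $i=j$. Neither graph is safe, so $M$ contains $F$, a contradiction. Hence $|A(X)|<sf$. In other words, the child relation defines a forest with $s$ roots and depth less than $sf$.

The $r$-th child $Y'$ of a cell $Y$ satisfies $\nu(Y')\le(1-p/3)^{r-1}\nu(Y)$, and each cell has $O(\ln n)$ children. So there are never more than $s\cdot O(\ln n)^{sf}=n^{o(1)}$ cells, and all but $n^{o(1)}$ vertices are ordinary. The sets $Q\cup A(X)$ and $Q\cup A(Y')$ have size at most $k$, so by \ref{G1} they have $n^{1-o(1)}$ ordinary common neighbours. Together with \ref{G3}, this shows that the choices can be made.

Finally, the sum of $\sqrt{\nu(Y')}$ over the children $Y'$ of $Y$ is at most $\frac6p\sqrt{\nu(Y)}$. Hence the sum over all cells is at most $s\sqrt n\sum_{h<sf}(6/p)^h=2^{O(s)}\sqrt n$.
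\end{proof}

From now on $M$ is the final model. Let $H$ be a maximal $F$-free subgraph of $G$ containing $M\cap G$. Then $H$ is $F$-saturated in $G$.

\subsection{Proof of Theorem \ref{th: main}}
To bound $e(H)$, we transfer copies of $F$ from extensions of the model to $H$. Call the vertices of $Q$, the anchors and the representatives \textit{firm}. The construction guarantees the following.
\begin{enumerate}[label=(E)]
\item\label{E} An edge of $M$ belongs to $G$, and hence to $H$, if it joins two firm vertices, an anchor and an ordinary vertex, or a vertex of $Q$ and a vertex of a late set.
\end{enumerate}
The next claim handles the edges between ordinary vertices and early sets. Set $m\coloneqq\lceil f(4/p)^{f^2}\rceil$.

\begin{claim}\label{c: common}
Given $m$ ordinary vertices of stage $j$ and at most $f$ early sets $W_z$ with $z\in N_T(y_j)$, some $f$ of these vertices have at least $f$ common $G$-neighbours in each of these sets.
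\end{claim}
\begin{proof}
For $j=s$ there are no such sets. For $j<s$, choose a random $f$-subset of each set, independently. As $d_j\ge4f/p$, a given ordinary vertex of stage $j$ is adjacent to all the chosen vertices with probability at least $\big(\frac{pd_j/2-f}{d_j}\big)^{f^2}\ge(p/4)^{f^2}$. So, for some choice, at least $f$ of the $m$ vertices are.
\end{proof}

\begin{claim}\label{c: cells}
If $Y$ is a large cell, then every ordinary vertex $x$ has fewer than $m$ neighbours in $H$ among the ordinary vertices of $Y$.
\end{claim}
\begin{proof}
Suppose otherwise, and let $X$ be the cell of $x$. Since the process has ended, $M(X,Y)$ contains a copy $F'$ of $F$. This copy uses the new vertex, which we denote by $a$. Let $J=N_{F'}(a)\cap Y$. We map $F'$ injectively into $H$ in the following order.
\begin{itemize}
\item Send $a$ to $x$. Send $J$ to ordinary $H$-neighbours of $x$ in $Y$ that have $f$ common $G$-neighbours in every early set containing an $F'$-neighbour of a vertex of $J$. This is possible by Claim \ref{c: common}.
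\item Keep the anchors in place. Send every other vertex of $F'$ that lies in a cell to a representative of this cell.
\item Send each vertex $w$ of an early set to a vertex of the same set. If $w$ is adjacent in $F'$ to $a$, choose a $G$-neighbour of $x$. If $w$ is adjacent in $F'$ to a vertex of $J$, choose a common $G$-neighbour of the images of $J$. These two cases exclude each other, as $F$ is triangle-free. In every case there are at least $f$ options.
\item One by one, send each vertex of a late set to a vertex of the same set which is adjacent in $G$ to the images of its $F'$-neighbours mapped so far. This is possible by \ref{L}.
\end{itemize}
The edges between $a$ and $J$ are mapped to edges of $H$. Every other edge is mapped to an edge of $M$, since cells and the sets $W_z$ consist of twins. These edges lie in $G$ by \ref{E} and by our choices. Hence $H$ contains $F$, a contradiction.
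\end{proof}

Let $W_{y_j}$ denote the set of anchors and representatives of stage $j$. The sets $W_z$ with $z\in V(T)$ then partition the vertices which are not ordinary. Note that $M$ contains all edges between $W_z$ and $W_{z'}$ whenever $zz'\in E(T)$.

\begin{claim}\label{c: hubs}
Let $i\in[s]$ and $z\in\{y_1,\ldots,y_s\}\cup\bigcup_{j>i}N_T(y_j)$. Then no $f$ vertices of $W_z$ have $m$ common $H$-neighbours among the ordinary vertices of stage $i$.
\end{claim}
\begin{proof}
Suppose that a set $S\subseteq W_z$ of size $f$ has $m$ such neighbours. If $z\ne y_i$, let $z^*=z$ and $T'=T+y_iz$. If $z=y_i$, let $T'$ be obtained from $T$ by adding a new vertex $z^*$ joined to $N_T[y_i]$. By \ref{T1} and \ref{T2}, there is a homomorphism $\psi\colon F\to T'$. By \ref{T3}, we may assume that its image lies in $Z\cup\{y_i,z^*\}$.

We map $F$ injectively into $H$. Send $\psi^{-1}(z^*)$ into $S$. By Claim \ref{c: common}, we can send $\psi^{-1}(y_i)$ to common $H$-neighbours of $S$, ordinary and of stage $i$, that have $f$ common $G$-neighbours in each early set $W_w$ with $w\in N_T(y_i)\cap\psi(V(F))$. For every $w\in Z\setminus\{z^*\}$ with $W_w$ early, send $\psi^{-1}(w)$ into $W_w$, using these common neighbours if $w\in N_T(y_i)$. Finally, send each remaining vertex $v$ into the late set $W_{\psi(v)}$, one at a time, using \ref{L} as before.

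The edges between $\psi^{-1}(z^*)$ and $\psi^{-1}(y_i)$ are mapped to edges of $H$. All other edges are mapped to edges of $M$, which lie in $G$ by \ref{E} and by our choices. Hence $H$ contains $F$, a contradiction.
\end{proof}

We are ready to count the edges of $H$. By Claim \ref{c: process}, only $N=n^{o(1)}$ vertices are not ordinary, and they span $n^{o(1)}$ edges.

Next, consider the edges between $W_z$ and the ordinary vertices of stage $i$. If $z$ is as in Claim \ref{c: hubs}, then at most $mN^f$ of these ordinary vertices have $f$ or more neighbours in $W_z$. So there are at most $fn_i+mN^{f+1}$ such edges. For every other $z$ we have $|W_z|\le d_i$, so there are at most $d_in_i$ such edges. Summing over $z$ and $i$, and using \eqref{eq: sizes} and \eqref{eq: stages}, we obtain at most
\[
tfn+stmN^{f+1}+tDn+2st^2n=2^{O(s)}n
\]
edges.

It remains to count the edges between ordinary vertices. The cells which are not large contain at most $n^{1/4+o(1)}$ ordinary vertices in total, and these span $o(n)$ edges. Now let $X$ and $Y$ be cells, possibly equal, where $Y$ is large and has at least as many ordinary vertices as $X$. By Claim \ref{c: cells}, at most $m\min\{\nu(X),\nu(Y)\}\le m\sqrt{\nu(X)\nu(Y)}$ edges join their ordinary vertices. By Claim \ref{c: process}, the total over all such pairs is at most
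\[
m\Big(\sum_X\sqrt{\nu(X)}\Big)^2=2^{O(s)}n.
\]
Altogether $e(H)\le2^{O(s)}n$. Since $s=O(\log^*n)$, Theorem \ref{th: main} follows from Lemma \ref{l: random}.\qed

\section{Discussion and open problems}\label{s: discussion}
We have shown that for every triangle-free $F$, passing from $K_n$ to $G(n,p)$ costs at most a factor of $2^{O(\log^*n)}$ in the K\'aszonyi--Tuza bound. When every edge of $F$ lies in a triangle, the cost is a factor of order $\ln n$. The hypergraphs provided by the girth Ramsey theorem are enormous, but their size does not affect our bound, because the graph $T$ retains only the witnesses.

The remaining factor comes from the number of stages. In Theorem \ref{th: template}, the vertex $y_1$ may need new neighbours for each vertex that is blocked from it, so its degree may grow with $s$. A linear bound along these lines would require a bounded neighbourhood to block arbitrarily many vertices. Witnesses that overlap so heavily need not be thin, and our argument does not show that their union is safe.
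\begin{question}
Is it true that for every triangle-free graph $F$ and every constant $p\in(0,1)$, \textbf{whp} $\sat(G(n,p),F)=O(n)$?
\end{question}
By Theorem \ref{th: main}, a negative answer would give a graph whose saturation number exceeds linear growth by an extremely slowly growing factor.

Our results do not address graphs in which some, but not all, edges lie in triangles. Apart from Claim \ref{c: cells}, the absence of triangles enters the proof only through Lemma \ref{l: key}, which suggests the following problem.
\begin{question}
For which graphs $F$ containing a triangle does the conclusion of Theorem \ref{th: template} hold?
\end{question}

\end{document}
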